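# A spectral Torelli theorem for Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inverse problem for the spectra of the Hodge Laplacian twisted by flat unitary line bundles. The main result is that these spectra determine the complex structure up to conjugation, among compact Kähler manifolds with globally generated cotangent bundle, whenever the zeros of the holomorphic one-forms have doubly transitive monodromy. This covers general complete intersections of high degree in Abelian varieties, in every dimension and with arbitrary Kähler metrics. We also recover Kähler–Einstein metrics and, from weighted spectra, all Kähler metrics in the canonical class.

**Contents.** 1. Introduction. 2. Twisted determinants. 3. Floquet spectra of Kähler manifolds.

## 1. Introduction

The *Floquet spectrum* of a closed Riemannian manifold $X$ is the collection of the spectra of the Laplacians $\Delta^k_\eta$ on $k$-forms attached to the flat unitary connections $d+\eta$, for $\eta\in iH^1(X,\mathbf R)$. Two manifolds $X$ and $Y$ are *Floquet isospectral* if there is an isomorphism $\varphi\colon H^1(Y,\mathbf Z)\to H^1(X,\mathbf Z)$ under which these spectra agree, with multiplicities, for all $k$ and $\eta$. The question of what such data determine was studied for periodic potentials by Eskin, Ralston and Trubowitz [9]. Its arithmetic counterpart has a complete answer: a global field is determined by its Dirichlet $L$-series [7].

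The untwisted spectrum does not determine the complex structure of a Riemann surface (Vignéras [19], Sunada [18]), but twisting changes the situation. The Hessian of the lowest eigenvalue at $\eta=0$ gives the $L^2$-norm on harmonic one-forms (Katsuda–Sunada [14]). Colbois, Provenzano and Savo [5] combined this with Torelli's theorem to show that the twisted ground state energies determine the conformal class of a surface, and hence a hyperbolic metric. They also treated flat tori. In higher dimensions, Cornelissen and Peyerimhoff [6] use twisted spectra to compare finite covers of a common orbifold. Müller and Wendland [16] detect the Kähler–Einstein metric on a fixed polarised manifold by Dolbeault spectra.

Our aim is to recover the complex structure in any dimension. The lowest eigenvalue near $\eta=0$ leads, by the argument above, only to the Albanese torus. This is far from enough, since all smooth complete intersections of dimension at least two in an Abelian variety have the same Albanese torus. To our knowledge, the problem has remained open for non-flat Kähler manifolds of dimension at least two.

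We work with a product of determinants of the $\Delta^k_\eta$, a twisted form of the BCOV torsion [1]. The curvature formula of Bismut, Gillet and Soulé [2] allows us to continue it analytically to non-unitary $\eta$. As $\eta$ tends to infinity in the direction of the real part of a holomorphic one-form $\alpha$, the continued function oscillates. Its frequencies are sums of integrals of $\alpha$ between zeros of $\alpha$. Their convex hull is a polytope from which the individual integrals can be read off, and differentiating these with respect to $\alpha$ gives the image of $X$ in its Albanese torus.

The localisation of twisted cohomology at the zeros of a one-form goes back to Green and Lazarsfeld [11]. On curves it describes the fibres at infinity of Bonsdorff's Fourier transform [3]. Stationary phase with holomorphic phase functions was introduced into inverse boundary problems by Bukhgeim [4], and was used on complex manifolds by Guillarmou, Salo and Tzou [12]. The monodromy of the zeros, and the linear relations between their images in the Albanese torus, have been studied by Krämer [15].

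Section 2 treats the torsion function and its behaviour at infinity, and section 3 applies this to the inverse problem. We call a compact Kähler manifold *doubly transitive* if its cotangent bundle is globally generated, its Euler number is non-zero, and monodromy acts doubly transitively on the zeros of a general holomorphic one-form. Examples are non-hyperelliptic curves and general complete intersections of sufficiently ample divisors in any Abelian variety; see (3.1.5) and (3.1.6). We prove the following.

**Spectral Torelli Theorem (3.2.1).** — *Let $X$ and $Y$ be Floquet isospectral compact Kähler manifolds. Suppose that $X$ is doubly transitive and that $\Omega^1_Y$ is globally generated. Then $X$ is biholomorphic to $Y$ or to its conjugate.*

No condition is imposed on the Kähler metrics, and the manifolds are not assumed to be homeomorphic. If $X$ is Kähler–Einstein, it follows that $X$ and $Y$ are isometric (3.2.3). We do not prove that the Floquet spectrum determines an arbitrary Kähler metric. We do prove this for metrics in the canonical class of a fixed doubly transitive manifold, when the Dolbeault Laplacians are weighted by the Ricci potential (3.3.3).

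### Notation and conventions

Manifolds are connected, and $X$ is compact Kähler of dimension $n\ge1$, with a base point $o$. We put $V=H^0(X,\Omega^1)$ and represent classes by harmonic forms, so that $H^1(X,\mathbf C)=V\oplus\overline V$. We identify $V$ with $H^1(X,\mathbf R)$ by $\alpha\mapsto\alpha+\bar\alpha$. The Albanese map is denoted by $\operatorname{alb}$. For $\eta\in H^1(X,\mathbf C)$ we write $d_\eta=d+\eta\wedge$. The symbol $\det'$ denotes the zeta-regularised product of the non-zero eigenvalues.

## 2. Twisted determinants

In this section we attach a holomorphic function to the Floquet spectrum and compute its leading term at infinity.

### 2.1. Zeros of one-forms

**Definition (2.1.1).** — We call $X$ *admissible* if $\Omega^1$ is globally generated and
$$e=\int_Xc_n(\Omega^1)=(-1)^n\chi_{\rm top}(X)$$
is non-zero. Throughout section 2 we assume that $X$ is admissible.

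**(2.1.2)** The spaces $N_x=\{\alpha\in V:\alpha(x)=0\}$ form a vector bundle $N$ on $X$, whose total space has the same dimension as $V$. Let $V^\circ\subset V$ be the set of forms having only simple zeros. It is the set of regular values of the proper map $N\to V$, and it is Zariski open and dense. Over $V^\circ$ this map is a connected covering of degree $e$. In particular $e>0$, and the monodromy group $G\subset S_e$ is transitive.

The map $\mathbf P(N)\to\mathbf P(V)$ between the spaces of lines is generically finite. Hence $\mathbf P(N)$ and $X$ are Moishezon. Being Kähler, $X$ is projective. Its Albanese map is an immersion, and therefore finite.

**(2.1.3)** Let $B\subset V^\circ$ be a convex open set, and label the zeros of $\alpha\in B$ as $x_1(\alpha),\dots,x_e(\alpha)$. Each $x_\nu\colon B\to X$ is a holomorphic submersion. Using paths that vary continuously with $\alpha$, put
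$$f_\nu(\alpha)=\int_o^{x_\nu(\alpha)}\alpha,\qquad \psi_\nu=\operatorname{Im}f_\nu .$$
Analytic continuation along a loop in $V^\circ$ permutes the $f_\nu$ according to $G$, up to periods. These periods are linear functions of $\alpha$.

**Lemma (2.1.4).** —

1. *The differential $df_\nu(\alpha)\in V^*$ is a lift of $\operatorname{alb}(x_\nu(\alpha))$.*
2. *The kernel of the Hessian $f_\nu''(\alpha)$ is $N_{x_\nu(\alpha)}$.*
3. *The function $\sum_\nu f_\nu$ is linear.*

*Proof.* Since $\alpha$ vanishes at $x_\nu(\alpha)$, we have $df_\nu(\alpha)(\beta)=\int_o^{x_\nu(\alpha)}\beta$. This is (1). Differentiating again gives $f''_\nu(\alpha)(\beta,\beta')=\beta(dx_\nu(\beta'))$, and (2) follows because $dx_\nu$ is surjective.

The sum $\sum_\nu\operatorname{alb}(x_\nu(\alpha))$ is a rational map from $V$ to an Abelian variety, so it is constant. Thus $\sum df_\nu$ is constant, and (3) follows from the identity $f_\nu(\alpha)=df_\nu(\alpha)(\alpha)$. ∎

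The same identity shows that a real linear combination of the $\psi_\nu$ is linear if and only if the corresponding combination of the $f_\nu$ is linear.

### 2.2. Twisted cohomology

**(2.2.1)** For $b\in V$, let $L_b$ be the trivial Hermitian line bundle with the holomorphic structure $\bar\partial_b=\bar\partial+\bar b\wedge$. It depends holomorphically on $\bar b$, and its Chern connection is $d_{\bar b-b}$. We also put $\partial_a=\partial-a\wedge$, so that $d_{\bar b-a}=\partial_a+\bar\partial_b$.

Let $\Gamma\subset V$ be the lattice of forms $\gamma$ such that $\gamma-\bar\gamma$ has periods in $2\pi i\mathbf Z$. For $\gamma\in\Gamma$ the function $\rho_\gamma(x)=\exp\int_o^x(\gamma-\bar\gamma)$ has modulus one, and
$$\rho_\gamma\,d_\eta\,\rho_\gamma^{-1}=d_{\eta+\bar\gamma-\gamma}.$$
In particular $\rho_\gamma$ is a holomorphic isometry $L_b\to L_{b+\gamma}$.

**(2.2.2)** Let $U$ be the set of $b$ such that $H^q(X,\Omega^p\otimes L_b)=0$ whenever $p+q\ne n$. Green and Lazarsfeld [11] prove that these groups vanish for general $b$ if $p+q$ is smaller than the codimension of the zero set of some holomorphic one-form. By (2.1.2), Serre duality and semicontinuity, $U$ is therefore the complement of a proper analytic subset. It is invariant under $\Gamma$.

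For $b\in U$ and $1\le j\le n$ put
$$\mathcal H^p_b=H^{n-p}(X,\Omega^p\otimes L_b),\qquad \lambda_j(b)=\bigotimes_{p\ge j}\det\mathcal H^p_b,\qquad r_j=\sum_{p\ge j}\dim\mathcal H^p_b .$$
The dimensions $\dim\mathcal H^p_b=(-1)^{n-p}\chi(\Omega^p)$ do not depend on $b$, and their sum is $e$.

**Lemma (2.2.3).** — *We have $0<r_j<e$ for $1\le j\le n$.*

*Proof.* Both $\mathcal H^0_b$ and $\mathcal H^n_b$ have dimension $\chi(\Omega^n)$, so it suffices to show that this number is non-zero. By Ein–Lazarsfeld [8, Theorem 3], a projective manifold of maximal Albanese dimension with $\chi(\Omega^n)=0$ has Albanese image ruled by translates of a non-zero subtorus. In that case all tangent spaces of $X$, viewed in $V^*$, would contain a fixed non-zero vector. A general one-form would then have no zeros, contrary to $e\ne0$. ∎

**(2.2.4)** Fix $b_0\in U$. Let $u_1,\dots,u_e$ be a basis of the $\bar\partial_{b_0}$-harmonic $n$-forms, with $u_i$ of type $(p_i,n-p_i)$. Let $K$ be $\bar\partial_{b_0}^*$ composed with the Green operator. For $b$ near $b_0$ put $\delta=(\bar b-\bar b_0)\wedge$ and
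$$u_i(b)=(1+K\delta)^{-1}u_i,\qquad K_b=K(1+\delta K)^{-1}.$$
As $K$ has order $-1$, these depend holomorphically on $\bar b$ in every Sobolev norm.

**Lemma (2.2.5).** — *For $b$ near $b_0$, the forms $u_i(b)$ are $\bar\partial_b$-closed and represent a basis of $\bigoplus_p\mathcal H^p_b$. Moreover $\bar\partial_bK_bv=v$ for every $\bar\partial_b$-closed $(n+1)$-form $v$.*

*Proof.* A $\bar\partial_b$-closed form $r$ in the image of $K$ satisfies $r=K\bar\partial_{b_0}r=-K\delta r$. It therefore vanishes when $\delta$ is small.

In degree $n+1$ we have $\bar\partial_{b_0}K+K\bar\partial_{b_0}=1$, which gives
$$\bar\partial_bu_i(b)=K\bar\partial_{b_0}\delta u_i(b),\qquad \bar\partial_bK_bv-v=-K\bar\partial_{b_0}(1+\delta K)^{-1}v .$$
Both forms are closed and lie in the image of $K$, so both vanish. Finally, the harmonic projection is continuous on $U$, so the classes of the $u_i(b)$ remain independent. ∎

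**(2.2.6)** Let $b\in U$ and $a\in V$. Filter the complex of $d_{\bar b-a}$ by holomorphic degree. The first page of the spectral sequence lies in total degree $n$. Hence $H^n(d_{\bar b-a})$ has a filtration $F^\bullet$ with graded pieces $\mathcal H^p_b$, and canonically $\det F^j=\lambda_j(b)$.

For $b$ near $b_0$ and any $a$, put
$$u_i(a,b)=\sum_{m=0}^{n-p_i}(-K_b\partial_a)^m\,u_i(b). \tag{2.2.6.1}$$
If $v_m$ denotes the $m$-th term, induction and (2.2.5) show that $\partial_av_m$ is $\bar\partial_b$-closed and equals $-\bar\partial_bv_{m+1}$. So $u_i(a,b)$ is $d_{\bar b-a}$-closed. The forms with $p_i\ge j$ represent a basis of $F^j$.

Suppose now that $a\in U$ as well. By Stokes' theorem, $\int_Xu\wedge\bar v$ pairs $H^n(d_{\bar b-a})$ with $H^n(d_{\bar a-b})$. Restricting to $F^j$ on both sides and taking determinants gives a sesquilinear pairing of $\lambda_j(b)$ with $\lambda_j(a)$. We put $\lambda=\lambda_1\otimes\dots\otimes\lambda_n$ and denote the product pairing by
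$$\langle\ ,\ \rangle\colon\lambda(b)\times\lambda(a)\to\mathbf C .$$
Formula (2.2.6.1), applied near $b$ and near $a$, shows that in holomorphic frames this pairing is holomorphic in $(a,\bar b)$.

**Lemma (2.2.7).** — *For $a=b\in U$, the pairing is a fixed non-zero multiple of the $L^2$-metric of $\lambda(b)$.*

*Proof.* The connection $d_{\bar b-b}$ is unitary, so the Kähler identities apply and $\bar\partial_b$-harmonic forms are $d_{\bar b-b}$-closed. The harmonic $n$-forms are primitive, as there are no harmonic forms of degree $n-2$. Forms of different types pair to zero. On primitive forms of type $(p,n-p)$, the integral $\int u\wedge\bar v$ is the $L^2$-product times a non-zero constant depending only on $n$ and $p$. ∎

### 2.3. The torsion function

**Definition (2.3.1).** — For $\eta\in iH^1(X,\mathbf R)$, the *torsion* of $X$ at $\eta$ is
$$T(\eta)=\prod_{k=0}^{2n}\bigl({\det}'\Delta^k_\eta\bigr)^{(-1)^{n+k+1}k^2/2}.$$
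It depends only on the Floquet spectrum.

**(2.3.2)** We recall the result of Bismut–Gillet–Soulé [2] that we need. Let $E_t$ be a holomorphic family of Hermitian vector bundles on $X$, with Dolbeault Laplacians $\square^q_t$. The Quillen metric
$$\|\cdot\|_Q^2=\|\cdot\|_{L^2}^2\prod_q({\det}'\square_t^q)^{(-1)^qq}$$
is a smooth metric on the holomorphic line bundle with fibres $\det\mathbf R\Gamma(X,E_t)=\bigotimes_q(\det H^q(X,E_t))^{(-1)^q}$. Its first Chern form is the $(1,1)$-component of the fibre integral of the Chern–Weil form $\operatorname{Td}(X)\operatorname{ch}(E)$.

Thus $\lambda$ extends over $\overline V$ as
$$\bigotimes_p\det\mathbf R\Gamma(X,\Omega^p\otimes L_b)^{(-1)^{n-p}p},$$
and it carries a Quillen metric. The curvature of the family $L_b$ on $X\times\overline V$ is $d(\bar b-b)$, which is invariant under translations of $\overline V$. Hence the curvature of $\lambda$ has constant coefficients. There are therefore a Hermitian form $H$ on $V$, linear in its first argument, and a holomorphic frame $\sigma$ of $\lambda$ such that
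$$\|\sigma(b)\|_Q^2=\exp(-H(b,b)).$$

**Proposition (2.3.3).** — *The set $\mathcal U=\{\bar b-a: a,b\in U\}$ is the complement of a proper analytic subset of $H^1(X,\mathbf C)$. The restriction of $T$ to $\mathcal U\cap iH^1(X,\mathbf R)$ extends to a holomorphic function on $\mathcal U$. For a constant $c>0$ this extension satisfies*
$$|T(\bar b-a)|=c\,\exp\bigl(-\tfrac12H(a-b,a-b)\bigr)\,\frac{|\langle\xi,\xi'\rangle|}{\|\xi\|_Q\|\xi'\|_Q},$$
*where $\xi\in\lambda(b)$ and $\xi'\in\lambda(a)$ are any non-zero vectors.*

*Proof.* The first assertion follows from (2.2.2). Let $\eta=\bar b-b$ with $b\in U$, and let $l_{pq}$ be $\log\det'$ of $\Delta_\eta$ on $(p,q)$-forms. The non-zero eigenspaces form exact complexes for $\bar\partial_b$ and for $\partial_b$. Hence $\sum_q(-1)^ql_{pq}=0$ for each $p$, and $\sum_p(-1)^pl_{pq}=0$ for each $q$. Expanding $k^2=(p+q)^2$ gives the usual expression for the BCOV torsion,
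$$\log T(\eta)=\sum_{p,q}(-1)^{n+p+q+1}pq\,l_{pq}.$$

We have $\Delta_\eta=2\square_b$. The factor $2$ multiplies each determinant by $2^{\zeta(0)}$. This number does not depend on $b\in U$, because neither the local heat coefficients nor the dimensions of the kernels do. So $T(\eta)$ is a constant multiple of $\|\sigma(b)\|^2_{L^2}/\|\sigma(b)\|_Q^2$.

By (2.2.7), a constant multiple of
$$\langle\sigma(b),\sigma(a)\rangle\exp H(a,b)$$
is then the required extension. Taking absolute values gives the formula. ∎

### 2.4. Behaviour at infinity

**(2.4.1)** Keep the notation of (2.1.3) and (2.2.4). For $\alpha\in B$ define smooth $(n,0)$-forms
$$s_i=(K\circ\alpha\wedge)^{n-p_i}u_i .$$
We evaluate them at the zeros $x_\nu=x_\nu(\alpha)$. Let $M_j(\alpha)$ be the set of subsets $I\subset\{1,\dots,e\}$ with $r_j$ elements for which the minor $\det(s_i(x_\nu))_{p_i\ge j,\ \nu\in I}$ is non-zero.

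**Lemma (2.4.2).** — *The $e\times e$ matrix $(s_i(x_\nu))$ is invertible. For $\alpha$ outside a proper analytic subset of $B$, the sets $M_j=M_j(\alpha)$ are independent of $\alpha$, non-empty and invariant under $G$.*

*Proof.* Consider the complex of smooth forms with differential $\bar\partial_{b_0}+\alpha\wedge$. As in (2.2.6), the forms $\sum_m(-K\circ\alpha\wedge)^mu_i$ represent a basis of its cohomology. Their $(n,0)$-components are $\pm s_i$.

This complex is the Dolbeault resolution of the Koszul complex $(\Omega^\bullet\otimes L_{b_0},\alpha\wedge)$. Since the zeros of $\alpha$ are simple, the Koszul complex resolves the restriction of $\Omega^n\otimes L_{b_0}$ to them. Evaluating the $(n,0)$-component at the zeros is therefore an isomorphism on cohomology. This proves the first claim, and shows that $M_j(\alpha)\neq\emptyset$.

The form $s_i$ is polynomial in $\alpha$, and $\bar\partial_{b_0}s_i$ is either zero or of the form $\alpha\wedge v$. In both cases it vanishes at the zeros of $\alpha$. So $(x,\alpha)\mapsto s_i(x)$ is a holomorphic section of the pull-back of $\Omega^n\otimes L_{b_0}$ to $N$. The minors are thus holomorphic in $\alpha$, and analytic continuation in $V^\circ$ permutes them according to $G$. The minors that do not vanish identically define $M_j$. ∎

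**(2.4.3)** Write $\alpha=\sum\alpha_k\,dt_k$ in holomorphic coordinates near $x_\nu$. The formula
$$|dt_1\wedge\dots\wedge dt_n|^2=|\det(\partial\alpha_k/\partial t_l)(x_\nu)|^{-1}$$
defines a Hermitian product $(\ ,\ )_\nu$ on $\Omega^n_{x_\nu}$, independently of the coordinates. For $z=(z_1,\dots,z_e)$ put
$$P_j(z)=\det\Bigl(\sum_\nu z_\nu\,(s_i,s_l)_\nu\Bigr)_{p_i,p_l\ge j},\qquad P=P_1\cdots P_n .$$
By the Cauchy–Binet formula,
$$P_j(z)=\sum_{I\in M_j(\alpha)}c_I\prod_{\nu\in I}z_\nu\qquad\text{with all }c_I>0. \tag{2.4.3.1}$$

**Proposition (2.4.4).** — *Fix $\alpha\in B$, and put $\theta=\alpha+\bar\alpha$ and $\eta_0=\bar b_0-b_0$. There are constants $C>0$ and $\kappa\in\mathbf Z$ with the following property. Let $\tau\to+\infty$ along any sequence such that $\tau\alpha\to0$ in $V/\Gamma$ and $\exp(4i\tau\psi_\nu(\alpha))\to z_\nu$ for all $\nu$. Then $\eta_0+\tau\theta$ eventually lies in $\mathcal U$, and*
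$$|T(\eta_0+\tau\theta)|=\tau^\kappa\exp\bigl(-2\tau^2H(\alpha,\alpha)\bigr)\,\bigl(C\,|P(z)|+o(1)\bigr).$$

*Proof.* Write $\tau\alpha=\gamma+\epsilon$ with $\gamma\in\Gamma$ and $\epsilon\to0$. Then $\eta_0+\tau\theta=\bar b-a$, where
$$b=b'+\gamma,\qquad a=a'-\gamma,\qquad b'=b_0+\epsilon,\qquad a'=b_0-\epsilon .$$
Thus $a$ and $b$ eventually lie in $U$, and $a-b=-2\tau\alpha$.

By (2.2.1), the forms $\rho_\gamma u_i(a'-2\gamma,b')$ are closed for $d_{\bar b-a}$, and the forms $\rho_\gamma^{-1}u_l(b'+2\gamma,a')$ are closed for $d_{\bar a-b}$. They give bases adapted to the filtrations, and hence vectors $\xi\in\lambda(b)$ and $\xi'\in\lambda(a)$. As $\rho_\gamma$ is an isometry, both Quillen norms converge to the norm of the vector of $\lambda(b_0)$ defined by the $u_i$.

The number $\langle\xi,\xi'\rangle$ is the product over $j$ of the determinants $\det(A_{il})_{p_i,p_l\ge j}$, where
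$$A_{il}=\int_X\rho_\gamma^2\;u_i(a'-2\gamma,b')\wedge\overline{u_l(b'+2\gamma,a')} .$$
We have $\gamma/\tau\to\alpha$. The $m$-th term of (2.2.6.1) has degree at most $m$ in the first argument. Hence, in the $C^\infty$ topology,
$$(-2\tau)^{p_i-n}u_i(a'-2\gamma,b')\to s_i,\qquad (2\tau)^{p_l-n}u_l(b'+2\gamma,a')\to s_l .$$

Locally $\rho_\gamma^2=\exp(4i\tau\operatorname{Im}\Phi)$ with $d\Phi=\gamma/\tau$. The critical points of the phase are the points $x_\nu(\gamma/\tau)$, which converge to $x_\nu(\alpha)$. They are uniformly non-degenerate. The real Hessian of $\operatorname{Im}\Phi$ has signature zero, and its determinant has absolute value $|\det\Phi''|^2$. The value of $\rho^2_\gamma$ at the $\nu$-th critical point is
$$\exp\bigl(4i\tau\psi_\nu(\alpha-\epsilon/\tau)\bigr)=\exp\bigl(4i\tau\psi_\nu(\alpha)+O(|\epsilon|)\bigr),$$
which tends to $z_\nu$. Stationary phase with parameters [13, §7.7] now gives
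$$\tau^n(-2\tau)^{p_i-n}(2\tau)^{p_l-n}A_{il}\longrightarrow c_n\sum_\nu z_\nu\,(s_i,s_l)_\nu, \tag{2.4.4.1}$$
where $c_n\ne0$ depends only on $n$. Take determinants and apply (2.3.3). ∎

## 3. Floquet spectra of Kähler manifolds

We now extract a polytope from the asymptotics of the torsion, and recover the manifold from this polytope.

### 3.1. Definitions and basic properties

**(3.1.1)** Let $X$ be admissible, and fix $B$ and $b_0$ as above. Let $\Pi_j\subset\mathbf R^e$ be the convex hull of the indicator vectors of the sets in $M_j$. Form the Minkowski sum
$$\Pi=\sum_{j=1}^n\bigl(\Pi_j+(-\Pi_j)\bigr).$$
It lies in the hyperplane $\mathbf R^e_0$ of vectors with coordinate sum zero. For general $\alpha$, formula (2.4.3.1) shows that $P(z)P(z^{-1})$ has non-negative coefficients and Newton polytope $\Pi$.

Let $\mathcal F$ be the space of real-analytic real functions on $B\subset H^1(X,\mathbf R)$, modulo linear functions. Define
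$$\Psi\colon\mathbf R^e\to\mathcal F,\qquad t\mapsto\sum_\nu t_\nu\psi_\nu .$$
We call $\Psi(\Pi)$ the *frequency polytope* of $X$. By (2.1.4) we have $\sum\psi_\nu=0$ in $\mathcal F$. A *root* will mean a difference of two distinct coordinate vectors of $\mathbf R^e$.

**Lemma (3.1.2).** — *The polytopes $\Pi_j$ and $\Pi$ are $G$-invariant, and their edges are parallel to roots. Every coordinate has range $[0,1]$ on $\Pi_j$ and range $[-n,n]$ on $\Pi$.*

*Proof.* Invariance follows from (2.4.2). The set $M_j$ consists of the bases of a matroid, and the edges of a matroid base polytope are parallel to roots [10]. Every edge of a Minkowski sum is parallel to an edge of a summand.

Finally, $G$ is transitive and $0<r_j<e$. So each index belongs to some member of $M_j$ and is missing from another. ∎

**Proposition (3.1.3).** — *Let $X$ and $Y$ be admissible and Floquet isospectral, and identify their first cohomology groups by $\varphi$. Choose the same $B$ and $\eta_0$ for both, with $B\subset V_X^\circ\cap V_Y^\circ$ and with $\eta_0\in\mathcal U_X\cap\mathcal U_Y$ imaginary. Then $X$ and $Y$ have the same $n$, the same $e$ and the same frequency polytope.*

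*Proof.* Weyl's law gives $n$, and the dimensions of the kernels give the Euler number. The functions $T_X$ and $T_Y$ agree on the imaginary points of the connected open set $\mathcal U_X\cap\mathcal U_Y$. Hence they agree on all of it.

Write $\psi'_\nu$ for the functions belonging to $Y$. Let $\ell_1,\ell_2,\dots$ be $2\pi$ times the coordinates on $H^1(X,\mathbf R)$ in a basis of $\Gamma_X$, followed by $2\pi$ times those in a basis of $\Gamma_Y$. Choose $\theta\in B$ general in the sense of (2.4.2) for both manifolds. Require also that every integral combination of the functions $\ell_k$, $4\psi_\nu$, $4\psi'_\nu$ that vanishes at $\theta$ vanishes identically. These conditions exclude only countably many proper real-analytic subsets.

Consider the one-parameter subgroup
$$\tau\mapsto\bigl(\exp(i\tau\ell_k(\theta)),\ \exp(4i\tau\psi_\nu(\theta)),\ \exp(4i\tau\psi'_\nu(\theta))\bigr)$$
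of a compact torus. Let $\mathbf T$ be the set of $(z,z')$ such that $(1,z,z')$ is a limit point as $\tau\to+\infty$. By Kronecker's theorem, $\mathbf T$ is a compact group with character group $\mathbf Z^{2e}/R$. Here $R$ consists of the $(m,m')$ such that $4\sum(m_\nu\psi_\nu+m'_\nu\psi_\nu')$ agrees at $\theta$ with an integral combination of the $\ell_k$. By the choice of $\theta$,
$$\Psi_X(m)+\Psi_Y(m')=0\qquad\text{for }(m,m')\in R. \tag{3.1.3.1}$$

Apply (2.4.4) to both manifolds, first along a sequence for which $(z,z')=(1,1)$. Since $P_X(1)$ and $P_Y(1)$ are positive, the Gaussian factors and the exponents $\kappa$ must agree. Applying it along the other sequences now gives a constant $c>0$ with
$$P_X(z)P_X(z^{-1})=c\,P_Y(z')P_Y(z'^{-1})\qquad\text{on }\mathbf T .$$

Distinct characters are linearly independent, so this is an identity in the group ring of $\mathbf Z^{2e}/R$. By (3.1.3.1) it maps to an identity in the group ring of $\mathcal F$. No cancellation occurs, because all coefficients are non-negative. The convex hulls of the supports of the two sides are therefore $\Psi_X(\Pi_X)$ and $\Psi_Y(\Pi_Y)$. ∎

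Recall that an admissible $X$ is called doubly transitive if the group $G$ is.

**Lemma (3.1.4).** — *If $X$ is doubly transitive, then $\Psi$ is injective on $\mathbf R_0^e$, and every root is parallel to an edge of $\Pi$ and to an edge of each $\Pi_j$.*

*Proof.* The kernel of $\Psi$ is $G$-invariant, by analytic continuation. It contains the constant vectors, and it is a proper subspace because $f_1''\ne0$. For a doubly transitive group, the permutation representation modulo constants is irreducible. So the kernel consists of the constant vectors.

By (3.1.2), each polytope has an edge parallel to some root. The group $G$ permutes the roots transitively. ∎

**Example (3.1.5).** — Let $X$ be admissible, and suppose that $V\to\Omega^1_x\oplus\Omega^1_y$ is surjective for all $x\ne y$. The triples $(x,y,\alpha)$ with $x\ne y$ and $\alpha(x)=\alpha(y)=0$ then form a vector bundle over the complement of the diagonal. This variety is irreducible, so $X$ is doubly transitive. In dimension one these manifolds are the non-hyperelliptic curves.

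**Proposition (3.1.6).** — *Let $A$ be an Abelian variety of dimension $n+c$, with $n,c\geq1$. Let $D_1,\dots,D_c$ be line bundles whose sections separate $1$-jets at any four distinct points. Then the zero locus of a general section of $\bigoplus D_i$ is doubly transitive.*

*Proof.* For general $s$ the zero locus $X_s$ is smooth and connected, and $V_A=H^0(A,\Omega^1)$ generates its cotangent bundle. From $c(\Omega^1_{X_s})=\prod(1-D_i)^{-1}$ we get $e\ge D_1^{n+1}D_2\cdots D_c$. The right-hand side is the degree of an irreducible $(n+1)$-fold whose linear span has dimension at least $4n+7$. In particular $e\ge5$.

Let $\widetilde G$ be the monodromy group of the zeros of $\alpha|_{X_s}$ when both $s$ and $\alpha\in V_A$ vary. Fix $\alpha\ne0$ and four distinct points. At each point, consider the $1$-jets with $s=0$, with $ds$ surjective, and with $\alpha$ vanishing on $\ker ds$. They form an irreducible variety. The sections with prescribed jets at the four points form an affine space of constant dimension. Hence the space of pairs $(s,\alpha)$ with four ordered distinct zeros is irreducible, and $\widetilde G$ is $4$-transitive.

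The projection $(s,\alpha)\mapsto s$ is a topological fibration over a Zariski open set. So for general $s$, the monodromy group $G_0$ obtained by varying only $\alpha\in V_A$ is normal in $\widetilde G$. It is transitive because the conormal bundle of $X_s$ is irreducible, and it is contained in $G$.

We conclude by a classical argument of Jordan. Take $g\in G_0$ with $g(1)=2$, and number the zeros so that $g(3)\ne1$. Either $g$ fixes $3$, or we may assume $g(3)=4$. In the second case choose $h\in\widetilde G$ fixing $1,2,3$ and sending $4$ to $5$. Then $g^{-1}hgh^{-1}\in G_0$ fixes $1$ and moves $3$.

In both cases a point stabiliser of $G_0$ is non-trivial. It is normal in the corresponding stabiliser of $\widetilde G$, which is doubly transitive on the remaining points. It is therefore transitive on those points. ∎

### 3.2. Reconstruction

**Theorem (3.2.1).** — *Let $X$ and $Y$ be compact Kähler manifolds that are Floquet isospectral by means of $\varphi$. Suppose that $X$ is doubly transitive and that $\Omega^1_Y$ is globally generated. Then there is a holomorphic or antiholomorphic isomorphism $X\to Y$ inducing $\pm\varphi$.*

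*Proof.* The dimensions and Euler numbers agree, so $Y$ is admissible. We use the notation of (3.1.3), with primes for the objects belonging to $Y$.

*Step 1.* We recover the functions $\psi_\nu$. Put $E=\Psi_X(\mathbf R_0^e)$. By (3.1.4), the $\psi_\nu$ are the vertices of an $(e-1)$-simplex in $E$ with barycentre $0$. Each edge of this simplex is parallel to an edge of the frequency polytope, which therefore spans $E$.

By (3.1.3) we get $E\subset\Psi_Y(\mathbf R_0^e)$. Comparing dimensions shows that equality holds. Thus the $\psi'_\nu$ are also the vertices of a simplex in $E$ with barycentre $0$. By (3.1.2), every edge of the frequency polytope is parallel to an edge of this second simplex. Both simplices have $\binom e2$ edge directions, so they have the same edge directions.

Three distinct edge directions of a simplex are coplanar exactly when the edges form a triangle. The edges at $\psi_1$ therefore correspond to $e-1$ edges of the second simplex that meet pairwise and contain no triangle. Such edges have a common vertex. After renumbering,
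$$\psi'_\nu-\psi'_1=c_\nu(\psi_\nu-\psi_1)\qquad(\nu\ge2).$$
For distinct $\mu,\nu\geq 2$, the edge $\psi'_\nu-\psi'_\mu$ must be parallel to $\psi_\nu-\psi_\mu$. So all the $c_\nu$ equal one number $c$.

Since the barycentres vanish, $\psi'_\nu=c\psi_\nu$ for all $\nu$, and hence $\Pi_X=c\,\Pi_Y$. The coordinates have range $[-n,n]$ on both polytopes, so $c=\pm1$. We conclude that
$$\psi'_\nu=\pm\psi_\nu\quad\text{in }\mathcal F, \tag{3.2.1.1}$$
with a sign independent of $\nu$.

*Step 2.* The identifications of $V_X$ and $V_Y$ with $H^1(X,\mathbf R)$ give two complex structures $J$ and $J'$ on this space. We show that they commute.

Let $S$ be the real Hessian of $\psi_\nu$ at $\alpha\in B$. It is the imaginary part of a complex bilinear form, so $J$ is symmetric with respect to $S$. By (3.2.1.1), so is $J'$. Hence both preserve $\ker S=N_{x_\nu(\alpha)}$. The same is then true of the $J$-antilinear part $A=\frac12(J'+JJ'J)$ of $J'$.

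Let $\beta(x)$ be a local holomorphic section of $N$ over the open set $x_1(B)$. The expression $(A\beta(x))(y)$ is antiholomorphic in $x$, holomorphic in $y$, and zero for $x=y$. It therefore vanishes identically, and so $A\beta(x)=0$. Every $\alpha\in B$ lies in $N_{x_1(\alpha)}$. Thus $A$ vanishes on $B$, and $A=0$.

*Step 3.* We show that $J'=\pm J$. By Step 2 we have $V=V_+\oplus V_-$, where $V_\pm$ are complex subspaces on which $J'=\pm J$. They are the eigenspaces of the $S$-symmetric operator $JJ'$. So they are orthogonal for every Hessian $f''_\nu(\alpha)$, and this persists under analytic continuation in $V^\circ$. It follows that the restriction $h_\nu$ of $f''_\nu$ to $V_+\times V_+$ is locally constant in the directions of $V_-$.

The relation "$h_\mu=h_\nu$ identically on $B$" is invariant under $G$. By double transitivity, the $h_\nu$ are either all equal or pairwise distinct.

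Suppose that they are all equal. Their sum is zero by (2.1.4), so they all vanish. Then $V_+\subset N_x$ for all $x$ in an open subset of $X$, which forces $V_+=0$.

Suppose that they are pairwise distinct, and take $\alpha\in B$ at which their values are distinct. Each $h_\nu$ is constant along any loop in $(\alpha+V_-)\cap V^\circ$, so such a loop fixes every zero. Hence $\operatorname{alb}\circ x_1$ is a rational map on the affine space $\alpha+V_-$, and it is therefore constant. By (2.1.4) this gives $V_-\subset N_{x_1(\alpha)}$. As this holds for an open set of $\alpha$, we obtain $V_-=0$.

*Step 4.* Replacing $Y$ by its conjugate changes the signs of $J'$ and of the $\psi'_\nu$. We may thus assume $J'=J$. Then $\varphi$ identifies the two Albanese varieties. By (3.2.1.1), the function $f_1'\mp f_1$ has constant differential. So (2.1.4) gives a point $t$ of the Albanese variety with
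$$\operatorname{alb}_Y(x'_1(\alpha))=\pm\operatorname{alb}_X(x_1(\alpha))+t\qquad(\alpha\in B).$$
The maps $x_1$ and $x_1'$ are open. Hence the irreducible varieties $\operatorname{alb}_Y(Y)$ and $\pm\operatorname{alb}_X(X)+t$ coincide.

It remains to check that both Albanese maps are birational onto their images. For general $\alpha$, the point $x_1(\alpha)$ lies over a general smooth point of $\operatorname{alb}_X(X)$. Every other point of the same fibre is then also a zero of $\alpha$. If the degree were greater than one, we would have $\operatorname{alb}\circ x_1=\operatorname{alb}\circ x_\nu$ on $B$ for some $\nu\ne1$. This would give $\psi_1=\psi_\nu$ in $\mathcal F$, contrary to Step 1. The same argument applies to $Y$.

Both Albanese maps are finite, so $X$ and $Y$ are normalisations of the same variety. The resulting isomorphism induces $\pm\varphi$. ∎

**Remark (3.2.2).** — Admissibility alone is not enough. For general curves $C_1$ and $C_2$ of genus at least two, the products $C_1\times C_2$ and $C_1\times\overline{C_2}$ are admissible and isometric. They are neither biholomorphic nor conjugate.

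On the other hand, the proof uses only $n$, $e$ and the restriction of $T$ to a non-empty open subset of $iH^1(X,\mathbf R)$. Isospectrality for $\eta$ in such a subset is therefore sufficient.

**Corollary (3.2.3).** — *In the situation of (3.2.1), if $X$ is Kähler–Einstein, then $X$ and $Y$ are isometric.*

*Proof.* By Patodi [17], the untwisted spectra in degrees $0$, $1$ and $2$ decide whether a metric is Einstein, and whether its scalar curvature is constant. So $Y$ is Kähler–Einstein too. By the theorem, we obtain two Kähler–Einstein metrics on $X$, and their volumes are equal.

The canonical bundle is globally generated. It is non-trivial, since otherwise $\Omega^1$ would be trivial and $e=0$. So both Einstein constants are negative. Such a metric is unique up to scale, by the maximum principle recalled in (3.3.3), and the volume fixes the scale. ∎

### 3.3. Weighted Laplacians

**(3.3.1)** Let $\omega$ be a Kähler form and $w$ a smooth real function on $X$. Multiply the metric of $L_b$ by $\exp(-w)$. The spectra of the resulting Dolbeault Laplacians on $L_b$-valued $(n,q)$-forms, for all $q$ and $b$, make up the *weighted Floquet spectrum* of $(\omega,w)$.

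**Theorem (3.3.2).** — *Let $X$ be doubly transitive. If $(\omega,w)$ and $(\omega',w')$ have the same weighted Floquet spectrum, then $w'-w$ is constant.*

*Proof.* The two pairs define Quillen metrics on $\det\mathbf R\Gamma(X,\Omega^n\otimes L_b)$. Their Chern–Weil forms on $X$ are cohomologous, so by (2.3.2) these metrics have the same constant curvature. The logarithm of their ratio is pluriharmonic and $\Gamma$-periodic, and hence constant. Since the spectra agree, the two $L^2$-metrics on $\lambda_n(b)=\det H^0(X,\Omega^n\otimes L_b)$ differ by a constant factor $c>0$ for $b\in U$.

Up to a universal constant, these metrics are the values at $a=b$ of the pairings of $\lambda_n(b)$ with $\lambda_n(a)$ defined by
$$\int_X\exp(-w)\,u\wedge\bar v\qquad\text{and}\qquad\int_X\exp(-w')\,u\wedge\bar v .$$
Both pairings are holomorphic in $(a,\bar b)$. So the first is $c$ times the second for all $a,b\in U$.

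Choose $\alpha$ and $\mathbf T$ as in the proof of (3.1.3), omitting the data of $Y$. For $p_i=p_l=n$, inserting the weight into (2.4.4.1) multiplies $z_\nu$ by $\exp(-w(x_\nu))$. Thus on $\mathbf T$ we have
$$P_n\bigl((\exp(-w(x_\nu))z_\nu)_\nu\bigr)=c\,P_n\bigl((\exp(-w'(x_\nu))z_\nu)_\nu\bigr).$$
By (3.1.3.1) and (3.1.4), distinct monomials of $P_n$ are distinct characters of $\mathbf T$. Comparing coefficients gives
$$\sum_{\nu\in I}(w'-w)(x_\nu)=\log c\qquad(I\in M_n).$$

Every root is parallel to an edge of $\Pi_n$, so the numbers $(w'-w)(x_\nu)$ are all equal. Their common value is $(\log c)/r_n$. As $B$ was arbitrary, this holds for a dense set of $\alpha\in V$. The zeros of these forms are dense in $X$. ∎

**Corollary (3.3.3).** — *Let $X$ be doubly transitive, and let $\omega$ and $\omega'$ be Kähler forms in the class $-2\pi c_1(X)$. Let $w$ and $w'$ be their Ricci potentials, so that $\operatorname{Ric}\omega+\omega=i\partial\bar\partial w$ and $\operatorname{Ric}\omega'+\omega'=i\partial\bar\partial w'$. If $(\omega,w)$ and $(\omega',w')$ have the same weighted Floquet spectrum, then $\omega=\omega'$.*

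*Proof.* Put $u=\log(\omega^n/\omega'^n)$. By the theorem,
$$\omega-\omega'=\operatorname{Ric}\omega'-\operatorname{Ric}\omega=i\partial\bar\partial u .$$
At a maximum of $u$ we have $\omega\le\omega'$, and so $u\le0$ there. At a minimum we get $u\ge0$ in the same way. Hence $u=0$ and $\omega=\omega'$. ∎
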